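\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\C}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theo}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}

\begin{document}

\title[Quasilocality of the stationary contact process]{The stationary contact
process on $\ZZ$ is quasilocal and is a regular $g$-measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The upper invariant measure of the supercritical contact process on $\ZZ$ is
known to be neither Markovian nor Gibbsian. We prove that, for every
supercritical infection rate, its conditional probabilities are nevertheless
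continuous at every configuration. The Gibbs property fails only because the
single-site conditional probability vanishes at one boundary condition.
Conditioned on one side only, the measure has a continuous and strictly positive
$g$-function, and it is the only stationary measure compatible with it.

The proofs are not perturbative. Their main step is to show that an interval
conditioned to die out retreats linearly from its endpoints, uniformly in its
length.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the upper invariant measure $\nu$ of the nearest neighbour
contact process on $\ZZ$. The dynamics is not reversible and no formula for $\nu$
is available, so one would like to describe it through its conditional
probabilities. There are two questions.
\begin{enumerate}
\item Is $\nu$ \emph{quasilocal}? That is, does the law of finitely many sites
depend continuously on the configuration of all the others?
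\item Is $\nu$ a \emph{regular $g$-measure} in the sense of \citet{Keane}? That
is, is the law of one site a continuous and positive function of the
configuration to its left? If so, does this function determine $\nu$?
\end{enumerate}

The problem of the Gibbsian nature of stationary measures of irreversible
dynamics goes back to \citet{LS88}; see also \citet[Section 4.5]{EFS}. A measure
is Gibbsian when its conditional probabilities are both continuous and bounded
away from zero \citep{Kozlov,Sullivan}. The usual proofs of non-Gibbsianity for
irreversible dynamics, such as those of \citet{LS88} and \citet{FT}, rest on
anomalous large deviations and do not decide whether continuity holds.

For the contact process, the closest result is due to \citet{LSt}. They proved
that the probability of a $1$ surrounded by longer and longer runs of zeros tends
to $0$, so that $\nu$ is not Gibbsian. They also proved that the probability of a
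$1$ is bounded below when one conditions on one side only. Their proofs use the
fact that $\nu$ stays positively associated when conditioned on zeros
\citep{BFKL,BHK}. This is false for conditioning on ones \citep{Lig94}. Hence
$\nu$ does not satisfy the FKG lattice condition, and one cannot study continuity
by comparing two extreme boundary conditions. It is also known that $\nu$ is not
a Markov chain of any order \citep{FM}. To our knowledge, the continuity asked
for in Questions 1 and 2 had not been decided for any supercritical infection
rate.

\medskip

We answer both questions affirmatively, in the whole supercritical phase. The
main difficulty comes from long runs of zeros. By duality, such a run is an
interval conditioned to die out, and its finite cluster could spread over the
neighbouring sites before dying, by an amount that grows with the length of the
run. The second part of the paper excludes this. The argument is modelled on the
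bridge decomposition of \citet{HW} for self-avoiding walks, which here takes the
form of two differential inequalities for extinction probabilities.

\medskip

Section \ref{sec:main} gives the definitions and the results on $\nu$. Section
\ref{sec:edge} states the results on the process conditioned to die out, and
Section \ref{sec:rem} contains some remarks. The proofs are in Section
\ref{sec:proofs}. Three correlation inequalities are collected in an appendix.

\section{Conditional probabilities of the upper invariant measure}\label{sec:main}

\subsection{Notation}
In the contact process on $\{0,1\}^\ZZ$, a $1$ becomes a $0$ at rate $1$, and a
$0$ becomes a $1$ at rate $\lambda$ times the number of neighbouring ones.
Throughout, $\lambda$ is fixed and strictly larger than the critical value
$\lambda_c$.

We use the graphical representation on $\ZZ\times[0,\infty)$, with law $\PP$.
Its \emph{marks} are independent Poisson processes: \emph{deaths} at rate $1$ on
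each site, and \emph{arrows} at rate $\lambda$ from each site to each neighbour.
A \emph{path} moves forward in time, changes site only along arrows, and meets no
death. We identify it with the set of space-time points it visits. For
$A\subset\ZZ$, let $\xi_t^A$ be the set of sites reached at time $t$ by paths
from $A\times\{0\}$. The \emph{cluster} $\C_A$ is the union of these paths,
together with their arrows. We say that $A$ \emph{dies} if $\C_A$ is bounded. By
self-duality, $\nu$ is the law of
\[
\eta_x:=\mathbf 1\{\text{there is an infinite path from }(x,0)\},\qquad x\in\ZZ .
\]
It is invariant under translations and reflection, ergodic, and positive on
every cylinder.

A \emph{word} is a finite, possibly empty, string of zeros and ones. We write
$uv$ for concatenation and $0^n$ for the word made of $n$ zeros. The probability
of reading $v$ at a given position is $\nu(v)$, and
$\nu(w\mid u):=\nu(uw)/\nu(u)$. For a configuration $x$ we write
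$x_m^n=x_m\ldots x_n$.

\subsection{Conditioning on both sides}
For $x\in\{0,1\}^{\ZZ\setminus\{0\}}$, consider the odds
\[
\rho_{m,n}(x):=\frac{\nu(x_{-m}^{-1}\,1\,x_1^n)}{\nu(x_{-m}^{-1}\,0\,x_1^n)} .
\]

\begin{Theo}\label{th:two}
As $m,n\to\infty$, $\rho_{m,n}$ converges uniformly to a continuous function
$\rho$ with values in $[0,\infty)$, and $\rho(x)=0$ if and only if $x\equiv0$.
For every finite $\Lambda\subset\ZZ$, the conditional law of $\eta_\Lambda$ given
$\eta_{\ZZ\setminus\Lambda}$ has a version that is continuous everywhere. Thus
$\nu$ is quasilocal.
\end{Theo}

This has a dynamical consequence. Let $L$ be the generator of the contact
process, $\eta^x$ the configuration $\eta$ flipped at $x$, and $\rho_x$ the
translate of $\rho$ to the site $x$.

\begin{Cor}\label{cor:rev}
Let $c^*(x,\eta)=\rho_x(\eta)$ if $\eta_x=0$, and
$c^*(x,\eta)=\lambda(\eta_{x-1}+\eta_{x+1})/\rho_x(\eta)$ if $\eta_x=1$, with
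$0/0=0$. These rates are bounded and continuous, and they are the time-reversed
rates: for local functions $\phi,\psi$,
\[
\int\psi\,L\phi\,d\nu
=\int\phi(\eta)\sum_xc^*(x,\eta)\,[\psi(\eta^x)-\psi(\eta)]\,d\nu(\eta).
\]
\end{Cor}

\subsection{Conditioning on one side}
A \emph{$g$-function} assigns to each past $\underline x=x_{-\infty}^{-1}$ a
probability $g(\underline x\,\cdot)$ on $\{0,1\}$. A translation invariant
measure is \emph{compatible} with $g$ if $g$ is a version of its conditional law
of $\eta_0$ given the past.

\begin{Theo}\label{th:one}
The functions $\nu(a\mid x_{-n}^{-1})$ converge uniformly to a continuous and
strictly positive $g$-function $g(\underline xa)$. Moreover, $\nu$ is the only
translation invariant measure compatible with $g$.
\end{Theo}

\subsection{Loss of memory}
Both theorems follow from the next statement. Its estimates are multiplicative,
and they are uniform over words of arbitrary length.

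\begin{Theo}\label{th:loss}
\begin{enumerate}
\item[(i)] For every word $w$ beginning with $1$, the limit
$\nu_\infty(w):=\lim_n\nu(w\mid0^n)$ exists and is positive, and
\[
\sup_{u,w}\left|\log\frac{\nu(w\mid u0^n)}{\nu_\infty(w)}\right|
\xrightarrow[n\to\infty]{}0 .
\]
The supremum is over all words $u$ and all words $w$ beginning with $1$.
\item[(ii)] For every $\eps>0$ there is $n$ such that, for every word $v$ of
length at least $n$ that contains a $1$, and for all words $u,u',w,w'$,
\begin{equation}\label{eq:cross}
\left|\log\frac{\nu(uvw)\,\nu(u'vw')}{\nu(u'vw)\,\nu(uvw')}\right|\le\eps .
\end{equation}
\end{enumerate}
\end{Theo}

\section{Conditioning an interval to die out}\label{sec:edge}

Let $a_n:=\PP([1,n]\text{ dies})=\nu(0^n)$. By Harris' inequality
$a_{n+m}\ge a_na_m$, so we may define
\[
f:=\lim_n-\frac1n\log a_n=\inf_n-\frac1n\log a_n .
\]
Let $r_t:=\max\xi_t^{(-\infty,0]}$ be the right edge. It is known
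(\citealp{DG}; \citealp[Chapter VI]{Lig85}) that $f>0$, that $r_t/t$ converges to
a constant $\alpha>0$, and that
\begin{equation}\label{eq:LD}
\PP(r_t\le\alpha t/2)\le Ce^{-ct}.
\end{equation}
Here and below, $c$ and $C$ are positive constants depending only on $\lambda$.

Without conditioning, an interval spreads at speed $\alpha$. Conditioned to die
out, it does the opposite.

\begin{Theo}\label{th:edge}
There is $\delta\in(0,\alpha)$ such that, for all $n,k\ge1$,
\[
\PP\big(\C_{[1,n]}\text{ meets }\{(x,t):x\ge n+k-\delta t\}
\,\big|\,[1,n]\text{ dies}\big)\le Ce^{-ck}.
\]
\end{Theo}

The point is the uniformity in $n$. Moving the edge one step to the left
multiplies the probability of dying by about $e^f$. The next proposition says
that, with this reward, the edge can retreat at no exponential cost.

\begin{Prop}\label{pr:moment}
$\displaystyle\sup_{t>0}\frac1t\log\EE\,e^{-fr_t}\ge0$.
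\end{Prop}

\section{Some further remarks}\label{sec:rem}

\subsection{Relation to (non-)Gibbsianity}
Regular $g$-measures need not be Gibbsian; \citet{FGM} constructed an example
with a discontinuous two-sided conditional probability. The projection of the
low temperature planar Ising model onto a line also has such a discontinuity
\citep{Sch,EFS}, and its one-sided conditional probabilities were studied by
\citet{BC}. The contact process behaves differently, since it has no
discontinuity at all. By Theorem \ref{th:two}, the zero found by \citet{LSt} is
the only obstruction to Gibbsianity.

\subsection{Scope of the method}
We use repeatedly that two paths cannot cross without meeting. The proofs
therefore do not cover longer ranges or higher dimensions. We also make no claim
about the rate of convergence in Theorem \ref{th:loss}.

\section{Proofs}\label{sec:proofs}

We first deduce the results of Section \ref{sec:main} from Theorem
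\ref{th:loss}. We then deduce Theorem \ref{th:loss} from Theorem \ref{th:edge},
and Theorem \ref{th:edge} from Proposition \ref{pr:moment}. The proposition is
proved last.

\subsection{Tools}\label{sec:tools}
Besides Lemmas \ref{lem:BHK}--\ref{lem:path} of the appendix, we use the
following known facts.

\smallskip\noindent\emph{Harris' inequality.} An event is increasing if it is
preserved by adding arrows and removing deaths. Increasing events are positively
correlated.

\smallskip\noindent\emph{Planarity.} Two paths cannot exchange their order without
meeting, so their pointwise minimum and maximum are paths. In particular, if
$\eta_x=1$ there are a leftmost and a rightmost infinite path from $(x,0)$.

\smallskip\noindent\emph{Exploration.} Given a cluster, the deaths outside it and
the arrows starting outside it are Poisson. Given a leftmost path $\gamma$ and
the marks to its left, the marks to its right are Poisson. The latter are the
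deaths on sites $>\gamma(t)$ and the arrows between sites $\ge\gamma(t)$, other
than the jumps of $\gamma$. The mirror statement holds for rightmost paths. These
are instances of the strong Markov property of Poisson processes at stopping
sets.

\smallskip\noindent\emph{Wedges} \citep[Theorem 1]{CMS}. For $0<a<b<\alpha$,
\begin{equation}\label{eq:wedge}
\PP\big(\text{some infinite path from }[0,m]\times\{0\}\text{ stays in }
\{at\le x\le m+bt\}\big)\xrightarrow[m\to\infty]{}1 .
\end{equation}

\smallskip
For a finite set $A\subset\ZZ$ and a closed set $T$ of space-time points, put
\[
h_T(A):=\PP(A\text{ dies and }\C_A\cap T=\emptyset),\qquad h:=h_\emptyset .
\]
By \eqref{eq:sources} in the appendix, $a_{n+1}/a_n$ increases to $e^{-f}$, as
observed by \citet{LSt}. Hence
\begin{equation}\label{eq:ratio}
a_{n+k}\le e^{-fk}a_n\qquad(k\ge0).
\end{equation}

\subsection{Consequences of the loss of memory}

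\begin{proof}[Proof of Theorem \ref{th:two}]
Fix $x$. For words $u,w$, put
\[
O_n(u,w):=\frac{\nu(u\,x_{-n}^{-1}\,1\,x_1^n\,w)}{\nu(u\,x_{-n}^{-1}\,0\,x_1^n\,w)} .
\]
Suppose first that $x\not\equiv0$. We claim that the oscillation of $\log O_n$
over $(u,w)$ tends to $0$. By reflection we may assume that $x$ has a $1$ to the
right of the origin, the first one being at $k+1$. Theorem \ref{th:loss}(ii),
with $v=x_1^n$, shows that changing $w$ changes $\log O_n$ by $o(1)$, uniformly.
If $x$ has a $1$ to the left of the origin, the same holds for $u$. Otherwise
write $x_1^nw=0^kw'$, where $w'$ begins with $1$. By Theorem \ref{th:loss}(i),
\[
O_n(u,w)=(1+o(1))\,\frac{\nu(u0^n)}{\nu(u0^{n+k+1})}\cdot
\frac{\nu_\infty(10^kw')}{\nu_\infty(w')}
\]
uniformly. The first fraction tends to $e^{f(k+1)}$ uniformly in $u$, because
$\nu(1\mid u0^n)\to\nu_\infty(1)=1-e^{-f}$ uniformly. This proves the claim.

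Suppose now that $x\equiv0$. Absorbing zeros, we can write
\[
O_n(u,w)=\frac{\nu(u_10^p10^qw_1)}{\nu(u_10^{p+q+1}w_1)},\qquad p,q\ge n,
\]
where $u_1$ is empty or ends with $1$, and $w_1$ is empty or begins with $1$.
Theorem \ref{th:loss}(i) and its mirror image allow us to remove $w_1$ and then
$u_1$ from both the numerator and the denominator, at the price of a factor
$1+o(1)$. What remains is $\nu(0^p10^q)/\nu(0^{p+q+1})$, which tends to $0$ as
$p,q\to\infty$ by \citet[Proposition 2.1]{LSt}. So $\sup_{u,w}O_n(u,w)\to0$.

In both cases the oscillation of $O_n$ tends to $0$. By compactness, $\rho_{m,n}$
converges uniformly to a finite continuous limit $\rho$. The two cases also show
that $\rho$ vanishes exactly at $x\equiv0$.

Finally, fix a finite $\Lambda$ and condition on a configuration in
$[-n,n]\setminus\Lambda$. The ratio between the probability of a given
configuration on $\Lambda$ and that of the zero configuration is a product of at
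most $|\Lambda|$ odds, obtained by inserting the ones one at a time. These
ratios converge uniformly, and hence so do the conditional probabilities. By
martingale convergence, the limit is a version of the conditional law given
$\eta_{\ZZ\setminus\Lambda}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rev}]
The function $\rho_x$ is bounded below on the compact open set
$\{\eta_{x-1}+\eta_{x+1}\ge1\}$, so $c^*$ is continuous. If $c$ denotes the flip
rates of $L$, then $c^*(x,\eta)=c(x,\eta^x)\,d\nu(\eta^x)/d\nu(\eta)$ almost
surely. Integrate the identity
\[
L(\phi\psi)(\eta)=\psi(\eta)L\phi(\eta)
+\sum_xc(x,\eta)\phi(\eta^x)[\psi(\eta^x)-\psi(\eta)].
\]
The left side has integral $0$. Changing $\eta$ into $\eta^x$ in the $x$-th term
gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:one}]
If $\underline x$ contains a $1$, apply \eqref{eq:cross} with $v=x_{-n}^{-1}$,
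$w=a$ and $w'$ empty. The oscillation in $u$ of $\log\nu(a\mid ux_{-n}^{-1})$
then tends to $0$. If $\underline x\equiv0$, then $\nu(1\mid u0^n)\to1-e^{-f}$
uniformly in $u$, and this limit lies in $(0,1)$. Uniform convergence, continuity
and positivity follow by compactness.

We obtain uniqueness from absolute continuity, as in \citet{JO} and \citet{FGP}.
Let $P^{\underline x}$ be the law of $\eta_0^\infty$ generated by $g$ from the
past $\underline x$, so that $P^{\underline x}(s)=\lim_k\nu(s\mid x_{-k}^{-1})$
for every word $s$. If $v$ is long enough and contains a $1$, then
\eqref{eq:cross} gives $P^{\underline x}(vw)\le2\nu(vw)/\nu(v)$ for all $w$. The
cylinders of these countably many words $v$ cover every sequence except the zero
sequence, which is $P^{\underline x}$-null since $\inf g>0$. Hence
$P^{\underline x}\ll\nu$ for every $\underline x$.

Every compatible measure $\mu$ therefore satisfies $\mu\ll\nu$ on the
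coordinates $\eta_0^\infty$. As $\nu$ is ergodic, each word $s$ has asymptotic
frequency $\nu(s)$, $\mu$-almost surely. Translation invariance gives $\mu=\nu$.
\end{proof}

\subsection{The graphical representation given a word}
Fix a word and its position, and let $\PP_*$ be $\PP$ conditioned on $\eta$
displaying that word. We call the sites of the word its \emph{zeros} and
\emph{ones}. Let $o$ be one of the ones. Let $D^-$ and $D^+$ be the unions of the
clusters of the zeros to the left and to the right of $o$.

A \emph{right $K$-arm} at $o$ is a path that starts with an arrow from $o$ to
$o+1$ at a time at most $K$, and then stays in $\{x>o\}$. Left arms are defined
symmetrically. With $\delta$ as in Theorem \ref{th:edge}, put
$S:=\{(x,t):|x-o|\le\delta t/4\}$.

\begin{Lem}\label{lem:tight}
Uniformly in the word and in $o$, each of the following events has
$\PP_*$-probability tending to $1$ as $K\to\infty$.
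\begin{enumerate}
\item[(a)] $D^-\subset\{x\le o+K-\delta t\}$ and $D^+\subset\{x\ge o-K+\delta t\}$.
\item[(b)] No zero at distance more than $K$ from $o$ has a cluster that meets
$\{o\}\times[0,\infty)$.
\item[(c)] The rightmost infinite path from $(o,0)$ stays in $\{x\ge o-K\}$, and
the leftmost one stays in $\{x\le o+K\}$.
\item[(d)] There are an infinite right $K$-arm and an infinite left $K$-arm inside
$S$.
\end{enumerate}
Moreover, for fixed $K$ and with the same uniformity, the following event has
$\PP_*$-probability tending to $1$ as $M\to\infty$.
\begin{enumerate}
\item[(e)] If a right (left) $K$-arm stays in $S$ up to time $M$, then there is an
infinite right (left) $K$-arm.
\end{enumerate}
\end{Lem}

\begin{proof}
By symmetry we treat one side in each case.

(a) Consider a maximal run of zeros with right endpoint $y<o$. By Lemma
\ref{lem:dom} and Theorem \ref{th:edge}, its cluster leaves
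$\{x\le o+K-\delta t\}$ with probability at most $Ce^{-c(K+o-y)}$. Sum over $y$.

(b) If (a) holds with $K_0$, the clusters of zeros can visit $o$ only up to time
$K_0/\delta$. By Lemma \ref{lem:dom} and Harris' inequality, the
$\PP_*$-probability that a given zero $z$ reaches $o$ by that time is at most the
corresponding $\PP$-probability. The latter is at most the probability that a
Poisson variable of mean $\lambda K_0/\delta$ is at least $|z-o|$. Sum over
$|z-o|>K$, let $K\to\infty$, and then let $K_0\to\infty$.

(c) Let $\gamma$ be the leftmost infinite path from $(o,0)$. Condition on
$\gamma$, on the marks to its left and on $D^+$, and assume that $D^+$ satisfies
(a) with $K_0$. The remaining marks lie to the right of $\gamma$ and outside
$D^+$. They are Poisson, conditioned on the increasing event that each one to the
right of $o$ is joined to $\gamma$ or to infinity. They therefore dominate
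Poisson marks. Complete them with independent marks elsewhere.

By \eqref{eq:wedge}, with probability close to $1$ for large $m$, the completed
configuration has an infinite path $\beta$, starting at time $0$, in
\[
\{o-K_0-1-m+\delta t/2\le x\le o-K_0-1+\delta t\}.
\]
This wedge is disjoint from $D^+$, so the parts of $\beta$ to the right of
$\gamma$ use only true marks. Thus $\max(\beta,\gamma)$ is a true infinite path
from $(o,0)$, and it stays in $\{x\ge o-K_0-1-m\}$.

(d) Condition on $D^-\cup D^+$ and assume (a) with $K_0$. The other marks are
Poisson, conditioned on the increasing event that the ones survive. So they
dominate Poisson marks in the cone $\{|x-o|<\delta t-K_0\}$. Put
$t_1=(K_0+m+1)/\delta$. For $0<b\le\delta$ the cone contains the wedge
\[
W_b:=\{t\ge t_1,\ o-m+b(t-t_1)/2\le x\le o+b(t-t_1)\}.
\]
By \eqref{eq:wedge}, with probability close to $1$ for large $m$, there is an
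infinite path in $W_b$ that starts at time $t_1$. Such a path leaves $o$ for the
last time at a time in $[t_1,t_1+2m/b]$. For $b=\delta/4$, its final part is the
required arm, as soon as $K\ge t_1+8m/\delta$.

(e) Use the same construction with $b=\delta$, and with $K_0$ and $m$ so large
that $t_1>K$. When the path in $W_\delta$ visits $o$ for the last time, it is to
the left of the given arm. At time $M$ it is to the right of $S$, if $M$ is large.
So the two paths meet in between. Following the arm and then the wedge path gives
an infinite right $K$-arm.
\end{proof}

\subsection{Loss of memory}

\begin{proof}[Proof of Theorem \ref{th:loss}(i)]
Write $I_n=[-n,-1]$ and $b_n:=h_{\{x\ge0\}}(I_n)$. By \eqref{eq:targets}, the
ratio $b_n/a_n$ is non-increasing. Its limit is positive. Indeed, for a large
fixed $k$, Harris' inequality and Theorem \ref{th:edge} give
\[
b_n\ge b_k\,h_{\{x\ge0\}}(I_n\setminus I_k)\ge b_k\,a_{n-k}/2\ge b_k\,a_n/2 .
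\]
Since $a_{n+1}/a_n\to e^{-f}$, it follows that
\begin{equation}\label{eq:wall}
b_{n-K}/a_n\ \text{ has a positive finite limit, for every fixed }K.
\end{equation}

Fix $\eps\in(0,1/4)$, and take $K$ such that the event in Lemma
\ref{lem:tight}(c) has probability at least $1-\eps$. We may assume that $u$ is
empty or ends with $1$. Place $0^n$ on $I_n$.

Let $\gamma'$ be the rightmost infinite path from $(0,0)$. Let $m_w$ be its law
under $\PP$, restricted to the event that $w$ is displayed and
$\gamma'\subset\{x\ge-K\}$. By planarity, this event is determined by $\gamma'$
and the marks to its right. Define $m_u$ in the same way, using the leftmost
infinite path $\gamma$ from $(-n-1,0)$ and the condition
$\gamma\subset\{x\le-n-1+K\}$. If $u$ is empty, let $m_u$ be the unit mass at
$\gamma=\emptyset$.

For $n>2K+2$, the two explorations take place in disjoint half-planes, and the
marks between $\gamma$ and $\gamma'$ are Poisson. The interval $I_n$ displays
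zeros exactly when its cluster is bounded and avoids both paths. Hence
\begin{equation}\label{eq:rep}
(1-2\eps)\,\nu(u0^nw)\le\iint h_{\gamma\cup\gamma'}(I_n)\,dm_u\,dm_w\le\nu(u0^nw).
\end{equation}
In the same way, $\int h_\gamma(I_n)\,dm_u$ and $\int h_{\gamma'}(I_j)\,dm_w$ lie
between $1-\eps$ and $1$ times $\nu(u0^n)$ and $\nu(0^jw)$ respectively, for every
$j\ge1$.

We claim that there is $j$ such that, for all large $n$ and all $\gamma,\gamma'$
as above,
\begin{equation}\label{eq:claim}
(1-\eps)\frac{h_{\gamma'}(I_j)}{a_j}
\le\frac{h_{\gamma\cup\gamma'}(I_n)}{h_\gamma(I_n)}
\le\frac1{1-\eps}\,\frac{h_{\gamma'}(I_j)}{a_j}.
\end{equation}
By \eqref{eq:both}, the middle term is at least $h_{\gamma'}(I_n)/a_n$. For
$n\ge j>K$, inequality \eqref{eq:sources} and then \eqref{eq:targets}, with
$T'=\{x\ge-K\}$, give
\[
\frac{h_{\gamma'}(I_n)}{h_{\gamma'}(I_j)}
\ge\frac{h_{\gamma'}(I_n\setminus I_K)}{h_{\gamma'}(I_j\setminus I_K)}
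\ge\frac{b_{n-K}}{b_{j-K}} .
\]
By \eqref{eq:wall} we can fix $j$ so that the last ratio is at least
$(1-\eps)a_n/a_j$ for all $n\ge j$. This proves the lower bound in
\eqref{eq:claim}.

By \eqref{eq:targets}, the middle term of \eqref{eq:claim} is at most
$h_{\gamma\cup\gamma'}(I_j)/h_\gamma(I_j)\le h_{\gamma'}(I_j)/h_\gamma(I_j)$. For
large $n$ we have $h_\gamma(I_j)\ge(1-\eps)a_j$, since
$\gamma\subset\{x\le-n-1+K\}$. This proves the upper bound.

Inserting \eqref{eq:claim} into \eqref{eq:rep} gives
$|\log\nu(w\mid u0^n)-\log\nu(w\mid0^j)|\le C\eps$ for all large $n$, uniformly in
$u$ and $w$. The statement follows.
\end{proof}

It remains to treat words with many ones.

\begin{Lem}\label{lem:swap}
For every $\eps>0$ there is $N$ such that \eqref{eq:cross} holds for all words
$u,u',w,w'$ whenever $v$ contains at least $N$ ones.
\end{Lem}

\begin{proof}
Take two independent graphical representations, with joint law $\PP^2$. Let $E$
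be the event that the first displays $uvw$ and the second displays $u'vw'$, with
$v$ at the same position. Let $E'$ be the analogous event for $u'vw$ and $uvw'$.
We show that $\PP^2(E')\ge(1-4\eps)\PP^2(E)$. Since $u$ and $u'$ can be exchanged
and $\eps$ is arbitrary, this suffices.

We will choose $K$, $J$ and $M$, in this order. If $N$ is large enough, $v$ has
ones $o_1<\dots<o_J$ at mutual distances greater than $2(K+\delta M+1)$. Define
three events at $o_i$, each required to hold in \emph{both} representations:
\begin{itemize}
\item $T_i$: the events (b) and (d) of Lemma \ref{lem:tight} occur;
\item $L_i$: there is no death on $\{o_i\}\times[0,K]$, and there are a left and a
right $K$-arm that stay in $S$ up to time $M$;
\item $G_i$: there is no death on $\{o_i\}\times[0,K]$, and there are an infinite
left and an infinite right $K$-arm.
\end{itemize}
Choose $K$ so that $\PP^2(T_i\mid E)\ge1-\eps$.

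\smallskip\noindent\emph{Step 1: some $L_i$ occurs.}
Modify each representation near $o_i$ as follows. For every zero $z$ with
$|z-o_i|\le K$, delete the arrows that leave $z$ before time $1$ and before the
first death on $z$. If $z$ has no death in $[0,1]$, add one at a uniform time of
that interval. Finally, delete the deaths on $\{o_i\}\times[0,K]$. These three
operations send $\PP$ to measures with density at most $e^{2\lambda}$, $2$ and
$e^K$ respectively. So the image of $\PP^2$ is at most $C_K\PP^2$, where $C_K$
depends only on $K$ and $\lambda$.

Suppose that $E\cap T_i$ occurs. The first two operations act inside bounded
clusters, so they destroy no infinite path. They make the zeros near $o_i$ die
without moving. The clusters of the other zeros can only shrink under them, and
by (b) these clusters are not affected by the third operation. Hence $E$ still
holds. By (d), $L_i$ now holds, and the events $L_l$ with $l\ne i$ are unchanged.
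Therefore
\[
\PP^2\Big(E\cap T_i\cap\bigcap_lL_l^c\Big)
\le C_K\,\PP^2\Big(E\cap L_i\cap\bigcap_{l\ne i}L_l^c\Big).
\]
The events on the right are disjoint. Given $E$, at least half of the $T_i$ occur
with probability at least $1-2\eps$. Summing over $i$ gives
\[
\PP^2\Big(\bigcap_lL_l^c\,\Big|\,E\Big)\le2\eps+2C_K/J .
\]
Choose $J\ge2C_K/\eps$. By Lemma \ref{lem:tight}(e), choose $M$ so that
$\PP^2(L_i\setminus G_i\mid E)\le\eps/J$. With conditional probability at least
$1-4\eps$, some $L_i$ occurs and $G_i$ holds for the first such $i$.

\smallskip\noindent\emph{Step 2: exchanging the left halves.}
Let $i$ be the first index for which $L_i$ occurs, and put $o=o_i$. The
\emph{left half} of a representation consists of the deaths on sites $\le o$ and
the arrows between such sites. The other marks form the \emph{right half}.
Exchange the left halves of the two representations.

In each representation, the requirement in $L_l$ is the intersection of an event
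of the left half and an event of the right half. Since it is imposed on both
representations, every $L_l$ is invariant under the exchange. So we have defined a
$\PP^2$-preserving involution of $\bigcup_lL_l$. For the same reason it preserves
$G_i$.

Suppose that $G_i$ holds. Going up from $(o,0)$ and then along an infinite left
arm gives an infinite path in $\{x\le o\}$. By planarity, a site $x\le o$ has
$\eta_x=1$ if and only if it has an infinite path in $\{x\le o\}$, and this is
decided by the left half. Similarly, the right half determines a path $\beta$ that
goes up from $(o,0)$ and then follows an infinite right arm. A site $x>o$ has
$\eta_x=1$ if and only if it has a path to the right of $\beta$ that is infinite
or meets $\beta$, and this is decided by the right half.

Thus the involution maps the part of $E$ found in Step 1 into $E'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:loss}(ii)]
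If \eqref{eq:cross} holds for $v$ and all $u,u',w,w'$, then it holds for every
word that contains $v$. By part (i), it holds for $v=0^m1$ when $m$ is large,
because $\nu(u0^m1w)$ equals $\nu(u0^m)\,\nu_\infty(1w)$ up to a factor
$e^{\pm\eps/4}$. By reflection it holds for $10^m$. By Lemma \ref{lem:swap} it
holds for words with $N$ ones. Every sufficiently long word that contains a $1$
contains $0^m1$, or $10^m$, or $N$ ones.
\end{proof}

\subsection{The retreat of the edge}

\begin{proof}[Proof of Theorem \ref{th:edge}]
By \eqref{eq:LD}, choose $c_0\in(0,f\alpha/6]$ with
$\PP(r_t\le\alpha t/2)\le Ce^{-3c_0t}$, and set $\delta=c_0/(2f)$. Splitting at
$\alpha t/2$, we get
\begin{equation}\label{eq:slow}
\sup_{y\ge-2\delta t}e^{-fy}\PP(r_t\le y)\le Ce^{-2c_0t},\qquad
\EE[e^{-fr_t};\,r_t\ge-2\delta t]\le Ce^{-2c_0t}.
\end{equation}

By Proposition \ref{pr:moment} there are $t_0>0$ and an integer $N$ such that
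$\EE[e^{-fr_{t_0}};|r_{t_0}|\le N]\ge e^{-c_0t_0}$. Let $t=jt_0$. Filling in the
half-line behind the edge at multiples of $t_0$ shows that $r_t$ is
stochastically smaller than a sum $\Sigma_j$ of $j$ independent copies of
$r_{t_0}$. Since $\sum_{|m|\le jN}e^{fm}\PP(\Sigma_j=-m)\ge e^{-c_0t}$, there is an
integer $m$ with
\begin{equation}\label{eq:cheap}
e^{fm}\PP(r_t\le-m)\ge\frac{e^{-c_0t}}{2jN+1}.
\end{equation}
For large $j$, the first bound in \eqref{eq:slow} forces $m>2\delta t$.

Put $R_t:=\max\xi_t^{[1,n]}-n$, with $\max\emptyset=-\infty$. By planarity,
$\PP(R_t=x)\le\PP(r_t=x)$ for every $x\in\ZZ$. Let $x\ge-2\delta t$, and let $G$ be
the decreasing event that no infinite path starts at time $t$ from
$\xi_t^{[1,\infty)}\cap(-\infty,n+x]$. Lemma \ref{lem:path}, with
$\phi(A)=h(A\cap(-\infty,n+x])$, gives
\[
\PP(R_t=x,\ [1,n]\text{ dies})\le\PP(G)\,\PP(r_t=x).
\]
If $G$ occurs and $\xi_t^{(-\infty,n+x+m]}\subset(-\infty,n+x]$, then $[1,n+x+m]$
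dies. Since $x+m>0$, Harris' inequality and \eqref{eq:ratio} give
\[
\PP(G)\,\PP(r_t\le-m)\le a_{n+x+m}\le e^{-f(x+m)}a_n .
\]
Let $Q$ denote $\PP$ conditioned on $[1,n]$ dying. Summing over $x$ and using
\eqref{eq:slow} and \eqref{eq:cheap}, we obtain, uniformly in $n$,
\[
Q(R_{jt_0}\ge-2\delta jt_0)
\le\frac{\EE[e^{-fr_t};\,r_t\ge-2\delta t]}{e^{fm}\PP(r_t\le-m)}
\le Cj\,e^{-c_0jt_0}.
\]

It remains to treat the other times. Given the marks up to any fixed time, the
conditioning in $Q$ is a decreasing event of the later marks. By Harris'
inequality, the largest advance of $R$ during the next $s$ units of time is then
dominated by a Poisson variable of mean $\lambda s$. For $R_t\ge-\delta t$ to hold
at some $t\in[jt_0,(j+1)t_0]$, either $R_{jt_0}\ge-2\delta jt_0$ or $R$ must advance
by $\delta(j-1)t_0$ within time $t_0$. This has $Q$-probability at most $Ce^{-cj}$.
Likewise, for small $c'>0$, the $Q$-probability that $R_t\ge k-\delta t$ at some
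$t\le c'k$ is at most $Ce^{-ck}$. Summing the former bound over
$j\ge c'k/t_0-1$ ends the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:moment}]
\emph{Step 1: extinction by a given time.}
Let $a_n(t):=\PP(\xi_t^{[1,n]}=\emptyset)$. As for $a_n$, we can define
\[
f_t:=\lim_n-\frac1n\log a_n(t)=\inf_n-\frac1n\log a_n(t),\qquad\Delta_t:=f_t-f .
\]
Exchanging the infima over $n$ and $t$ shows that $\Delta_t$ decreases to $0$ as
$t\to\infty$.

The decreasing events $\xi_t^{(-\infty,2n]}\subset(-\infty,n]$ and
$\xi_t^{[1,\infty)}\subset[n+1,\infty)$ together imply
$\xi_t^{[1,2n]}=\emptyset$. Hence $\PP(r_t\le-n)^2\le a_{2n}(t)$, and
\begin{equation}\label{eq:tail}
\PP(r_t\le-n)\le e^{-f_tn}\qquad(n\ge1).
\end{equation}

Let $z_n(t)$ be the probability that the process confined to $[1,n]$ and started
from $[1,n]$ is empty at time $t$. Cutting an interval into blocks gives
$a_{kn}(t)\le z_n(t)^k$, and therefore
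\begin{equation}\label{eq:zlow}
z_n(t)\ge e^{-f_tn}.
\end{equation}

Let $y_n(t)$ be the probability that the process confined to $[1,\infty)$ and
started from $[1,n]$ is empty at time $t$, with $y_0=1$. It increases with $t$. By
duality, it is also the probability that the process confined to $[1,\infty)$ and
started from $[1,\infty)$ has no particle in $[1,n]$ at time $t$. Forbidding the
arrows from $1$ to $0$ shows that $y_n(t)\le e^{\lambda t}a_n(t)$.

\smallskip\noindent\emph{Step 2: two differential inequalities.}
A process becomes empty at rate $1$ when it consists of a single particle, say at
$x$. Apply Lemma \ref{lem:path} to the absence of particles to the left of $x$,
and then its mirror image to the absence of particles to the right. This gives
\begin{equation}\label{eq:diff}
z_n'(t)\le\sum_{x=1}^ny_{x-1}(t)\,y_{n-x}(t),\qquad
y_n'(t)\le\sum_{x\ge1}y_{x-1}(t)\,\PP(r_t\le x-n).
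\end{equation}
For $\theta>0$ put
\[
Y_t(\theta):=\sum_{n\ge0}e^{\theta n}y_n(t),\qquad
B_t(\theta):=\sum_{n\in\ZZ}e^{\theta n}\PP(r_t\le-n)
=\frac{\EE\,e^{-\theta r_t}}{1-e^{-\theta}} .
\]
The second inequality in \eqref{eq:diff} yields
\begin{equation}\label{eq:Y}
Y_t(\theta)\le Y_s(\theta)+e^\theta\int_s^tY_\tau(\theta)B_\tau(\theta)\,d\tau
\qquad(s\le t).
\end{equation}
We have $Y_0=1$, and $Y_t(\theta)$ is finite when $\theta<f_t$. So Gronwall's lemma
gives
\begin{equation}\label{eq:gron}
Y_t(\theta)\le\exp\Big(e^\theta\int_0^tB_\tau(\theta)\,d\tau\Big)\qquad(\theta<f_t).
\end{equation}

\smallskip\noindent\emph{Step 3: a first lower bound on $\Delta_t$.}
Suppose that the proposition is false. Then there is $\kappa>0$ with
$\EE e^{-fr_t}\le e^{-\kappa t}$ for all $t>0$. We will show that $\Delta_t$ does not
tend to $0$, which is a contradiction.

By Jensen's inequality, $B_t(\theta)\le Ce^{-\kappa t/2}$ for $\theta\in[f/2,f]$.
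Letting $\theta\uparrow f$ in \eqref{eq:gron}, and then using \eqref{eq:Y}, we get
\begin{equation}\label{eq:Yinf}
Y_\infty(f)\le C,\qquad Y_\infty(f)-Y_T(f)\le Ce^{-\kappa T}.
\end{equation}
By \eqref{eq:zlow} and the first inequality in \eqref{eq:diff},
\begin{equation}\label{eq:key}
e^{-\Delta_tn}\le e^{fn}z_n(t)\le t\,e^{fn}\sum_{x=1}^ny_{x-1}(\infty)\,y_{n-x}(\infty).
\end{equation}
Summing over $n$ gives $\sum_{n\ge1}e^{-\Delta_tn}\le Ct$. So there is $c_1>0$ with
\begin{equation}\label{eq:first}
\Delta_t\ge c_1/t\qquad(t\ge1).
\end{equation}

\smallskip\noindent\emph{Step 4: propagating the lower bound.}
Say that $(T,\mu)$ is \emph{admissible} if $T\ge1$, $c_1/(4T)\le\mu\le1$ and
\[
\Delta_t\ge\mu\,(1+t^{-1/2})\qquad\text{for all }t\in[1,T].
\]
We claim that in this case
\begin{equation}\label{eq:Ymu}
Y_T(f+\mu)\le C,
\end{equation}
with $C$ independent of $T$ and $\mu$. By \eqref{eq:gron}, it suffices to bound
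$B_t(f+\mu)$ on $[0,T]$ by a fixed integrable function.

The terms with $n\le0$ contribute at most $B_t(f)\le Ce^{-\kappa t}$. For $t\le1$,
the terms with $n\ge1$ contribute at most $C$, by \eqref{eq:tail} and because
$\Delta_t-\mu\ge\Delta_1/2\ge c_1/2$. For $1\le t\le T$, put $s=t^{-1/2}/4$, so that
$\mu\le(1-2s)\Delta_t$. By Markov's inequality and \eqref{eq:tail},
\[
e^{fn}\PP(r_t\le-n)\le\min(e^{-\kappa t},e^{-\Delta_tn})
\le e^{-s\kappa t}e^{-(1-s)\Delta_tn}.
\]
Hence, by \eqref{eq:first}, the terms with $n\ge1$ contribute at most
$e^{-s\kappa t}/(s\Delta_t)\le Ct^{3/2}e^{-\kappa\sqrt t/4}$. This proves
\eqref{eq:Ymu}.

Let $n=\lceil\kappa T/\mu\rceil$, so that $n\le CT^2$. By \eqref{eq:Yinf} and
\eqref{eq:Ymu}, for every $m\le n$,
\[
e^{fm}y_m(\infty)\le Ce^{-\mu m}+Ce^{-\kappa T}\le Ce^{-\mu m}.
\]
Inserting this into \eqref{eq:key} with $t=2T$ gives
$e^{-\Delta_{2T}n}\le CTn\,e^{-\mu n}$. For $T$ larger than a constant, we conclude
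that
\[
\Delta_{2T}\ge\mu-\frac{\log(CTn)}n\ge\mu\Big(1-\frac{C\log T}T\Big)
\ge\mu\,(1-2T^{-1/2})(1+T^{-1/2}).
\]
Since $\Delta_t$ is non-increasing, $(2T,\mu(1-2T^{-1/2}))$ is admissible.

By \eqref{eq:first}, the pair $(T_0,c_1/(2T_0))$ is admissible for large $T_0$.
Iterating, we obtain for every $t\ge1$
\[
\Delta_t\ge\frac{c_1}{2T_0}\prod_{i\ge0}\big(1-2(2^iT_0)^{-1/2}\big)>0 .
\]
This contradicts $\Delta_t\to0$.
\end{proof}

\appendix

\section{Correlation inequalities}

We use the following theorem of \citet[Theorem 1.3 and Section 3]{BHK}:
\begin{equation}\label{eq:BHK}
\parbox{0.82\textwidth}{\emph{conditionally on $A$ dying without meeting $T$, any
two bounded increasing functions of the cluster $\C_A$ are positively
correlated.}}
\end{equation}
It is proved there for percolation on directed graphs. As in that paper, it
passes to the graphical representation by discretising time. The condition of
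dying is the limit, as $t\to\infty$, of the condition of not reaching time $t$.

\begin{Lem}\label{lem:BHK}
Let $A\subset A'$ and $B$ be finite sets of sites. Whenever the denominators are
positive,
\begin{align}
\frac{h_T(A'\cup B)}{h_T(A')}&\ge\frac{h_T(A\cup B)}{h_T(A)},\label{eq:sources}\\
\frac{h_{T'}(A')}{h_T(A')}&\le\frac{h_{T'}(A)}{h_T(A)}\qquad\text{if }T\subset T',
\label{eq:targets}\\
h_{T\cup T'}(A)\,h(A)&\ge h_T(A)\,h_{T'}(A).\label{eq:both}
\end{align}
\end{Lem}

\begin{proof}
Let $Q_A$ be $\PP$ conditioned on $A$ dying without meeting $T$. For a set
$\Gamma$ of space-time points, let $\phi_B(\Gamma)$ be the probability that no
path from $B$ that avoids $\Gamma$ is infinite or meets $T$. This function
increases with $\Gamma$.

The law of $\C_A$ under $Q_{A'}$ has density proportional to
$\phi_{A'\setminus A}(\C_A)$ with respect to its law under $Q_A$. By
\eqref{eq:BHK}, and since $\C_{A'}\supset\C_A$, the cluster $\C_{A'}$ under
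$Q_{A'}$ dominates $\C_A$ under $Q_A$. Testing this with $\phi_B$ gives
\eqref{eq:sources}. Testing it with the event of avoiding $T'$ gives
\eqref{eq:targets}. Inequality \eqref{eq:both} is \eqref{eq:BHK} for two
decreasing events, given that $A$ dies.
\end{proof}

\begin{Lem}\label{lem:dom}
Let $I$ be a maximal run of zeros of a word. Conditionally on $\eta$ displaying
the word, $\C_I$ is stochastically smaller than it is conditionally on $I$ dying.
\end{Lem}

\begin{proof}
Let $\Gamma$ be a possible bounded value of $\C_I$. Let $E_\Gamma$ be the event
that every one of the word has an infinite path avoiding $\Gamma$, and that no
zero outside $I$ has such a path. Given $\C_I=\Gamma$, the word is displayed with
probability $\PP(E_\Gamma)$. By \eqref{eq:BHK}, it suffices to show that
$E_{\Gamma'}\subset E_\Gamma$ when $\Gamma\subset\Gamma'$.

The condition on the ones is clearly inherited. Let $z$ be a zero outside $I$, say
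to its left. There is a one between $z$ and $I$, and on $E_{\Gamma'}$ it has an
infinite path $\beta$ avoiding $\Gamma'$. By planarity, $\Gamma'$ lies to the right
of $\beta$. If $z$ had an infinite path, the minimum of that path and $\beta$
would be an infinite path from $z$ avoiding $\Gamma'$. This is excluded on
$E_{\Gamma'}$.
\end{proof}

The last lemma is a variant of the negative correlation across an infected site
proved by \citet{BHK2}. Let $A\subset V$ be intervals of $\ZZ$, with $A$ finite
and non-empty. Let $\zeta_t$ be the contact process confined to $V$ and started
from $A$. Let $\zeta_t^+$ be the process obtained by extending both $A$ and $V$ to
$+\infty$.

\begin{Lem}\label{lem:path}
Let $x\in V$. Let $\phi\ge0$ be a bounded decreasing function of the
configuration on $(-\infty,x]$, and let $B$ be an event determined by
$\zeta_t\cap(x,\infty)$. Then
\[
\EE[\phi(\zeta_t);\,x\in\zeta_t,\,B]\le\EE[\phi(\zeta_t^+)]\ \PP(x\in\zeta_t,\,B).
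\]
\end{Lem}

\begin{proof}
On $\{x\in\zeta_t\}$, let $\gamma$ be the rightmost path in $V$ from $A\times\{0\}$
to $(x,t)$. Condition on $\gamma$ and on the marks to its right; by planarity they
determine $B$. The marks to the left of $\gamma$ are Poisson. Complete them with
independent marks, and build $\zeta^+$ from the resulting configuration.

Consider a path of $\zeta^+$ that ends in $(-\infty,x]$ at time $t$. If it stays
strictly to the left of $\gamma$, it starts in $A$ and is a path of $\zeta$.
Otherwise it meets $\gamma$, and after the last meeting it is to the left of
$\gamma$. In both cases its endpoint belongs to $\zeta_t$. Thus
$\phi(\zeta_t)\le\phi(\zeta_t^+)$, and the conditional law of $\zeta_t^+$ is its
unconditional law.
\end{proof}

\end{document}
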